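\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{On the existence of certain branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Pankka and Souto states that a branched cover from $\bT^n$ onto a manifold sharing one intermediate Betti number $b_r$ with $\bT^n$ is unbranched. As stated, the theorem is false, so it has no proof, simpler or otherwise. We give a short, self-contained construction of counterexamples for all $n=2r\ge4$; the case $n=4$ is due to Piergallini and Zuddas. We also give short proofs that the statement does hold when $n$ and $r$ are coprime, and when the branched cover is regular.
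\end{abstract}

\maketitle

\section{Introduction}

Our first aim is an elementary proof of the following fact.

\begin{theorem}\label{thm:four}
The torus $\bT^4$ is a branched cover of $\#^3(\bS^2\times\bS^2)$.
\end{theorem}

By a branched cover between closed oriented PL-manifolds we mean a discrete, open, orientation preserving PL-map. Write $b_r$ for the $r$-th real Betti number. The main theorem of Pankka and Souto \cite[Theorem 1.2]{PS} asserts the following for all $1\le r<n$.

\begin{quote}
{\bf (PS)} If $N$ is a closed, connected, oriented $n$-manifold with $b_r(N)=\binom nr$, then each branched cover $\bT^n\to N$ is a covering map, and hence a homeomorphism if it is $\pi_1$-surjective.
\end{quote}

This note began as an attempt to simplify the proof of (PS). \emph{The assertion cannot be proved at full strength, because it is false.} Indeed, $\#^3(\bS^2\times\bS^2)$ is simply connected and has $b_2=6$. So Theorem \ref{thm:four} refutes (PS), as well as the non-existence claim in \cite[Theorem 1.1]{PS}. We locate the faulty step at the end of section \ref{sec:positive}, where we also prove (PS) under additional hypotheses.

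Theorem \ref{thm:four} is not new. After Rickman \cite{Rickman} had treated two summands, it was obtained by Piergallini and Zuddas \cite{PZ}. It is also a case of a recent theorem of Bais, Piergallini and Zuddas \cite{BPZ}. These authors first construct the map near a system of surfaces and then extend it over the complement, and we follow the same plan. Their extension step rests on the specifically $4$-dimensional theory of simple covers of the ball \cite{PZ2}. We replace it by two classical devices, Alexander's trick \cite{Alexander} and Montesinos's trick \cite{Montesinos}, both proved below in the form we need. We lose their control of the degree and of the branch set. In exchange, the proof uses only basic PL-topology and works in all dimensions $n\ge4$.
\medskip

\noindent{\bf Quasiregularly elliptic manifolds.}
A manifold which is branched covered by a torus is quasiregularly elliptic. This was the motivation for \cite{PS}, and it is how \cite{PZ} enters the classification of simply connected quasiregularly elliptic $4$-manifolds by Heikkil\"a and Pankka \cite{HP}. Few examples are known in higher dimensions; see \cite{MP}. Theorem \ref{thm:main} below gives a family of examples which we have not found in the literature. For $n=2r$ they attain the bound $b_r\le\binom nr$ of Prywes \cite{Prywes}.
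\medskip

\noindent{\bf Sketch of the proof of Theorem \ref{thm:four}.}
We prove a more general result, of which Theorem \ref{thm:four} is the case $(n,r,k)=(4,2,3)$.

\begin{theorem}\label{thm:main}
If $2\le r\le n/2$ and $1\le k\le\binom{n-1}{r-1}$, then there is a branched cover $\bT^n\to\#^k(\bS^r\times\bS^{n-r})$. In particular, {\rm(PS)} fails whenever $n=2r\ge4$.
\end{theorem}

The torus contains $k$ disjoint pieces, each of which is a branched cover of a punctured $\bS^r\times\bS^{n-r}$ (section \ref{sec:pieces}). Alexander's trick extends these maps over the rest of the torus, once some balls have been removed (section \ref{sec:extension}). We remove equally many balls from the pieces and glue the resulting boundary spheres in pairs. This gives a branched cover with the right target, but its source is a torus with unwanted $1$-handles. Montesinos's trick cancels these handles (sections \ref{sec:key} and \ref{sec:final}).

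In the positive direction we prove:

\begin{theorem}\label{thm:positive}
Let $1\le r<n$, and let $f\colon\bT^n\to N$ be a branched cover onto a closed, connected, oriented manifold with $b_r(N)=\binom nr$. If $\gcd(n,r)=1$, or if $f$ is regular, then $f$ is a covering map.
\end{theorem}

Together, the two theorems decide (PS) for every $r$ when $n\le5$ or $n$ is prime. We do not decide it for irregular branched covers with $1<\gcd(n,r)<n/2$; the first such case is $(n,r)=(6,2)$.

\section{Preliminaries}\label{sec:preli}

Manifolds are compact and oriented, and we work in the PL-category. From \cite{RS} we use general position, collars, regular neighborhoods and the following three facts.
\begin{itemize}
\item A homeomorphism between the boundaries of two balls extends to the balls.
\item The closure of the complement of an $n$-ball in $\bS^n$ is a ball.
\item (Disc theorem.) Two orientation preserving embeddings of a finite disjoint union of $n$-balls into the interior of a connected $n$-manifold, $n\ge2$, differ by an orientation preserving homeomorphism of the manifold.
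\end{itemize}
To \emph{puncture} a manifold is to remove the interiors of finitely many disjoint balls lying in its interior. The boundaries of these balls are the \emph{new spheres}.

\subsection{Branched covers}
We call a map $f\colon V\to Q$ between $n$-manifolds a \emph{branched cover} if $f^{-1}(\partial Q)=\partial V$ and $f$ embeds every $n$-simplex of some triangulation of $V$, preserving orientation. For closed manifolds this agrees with the definition in the introduction: a discrete open map can neither collapse a simplex nor fold, and a finite-to-one map with positive local degrees is open. Compositions, products and boundary restrictions of branched covers are branched covers, and so are maps obtained by gluing branched covers along boundaries.

The set $\Sing(f)$ where $f$ is not a local homeomorphism lies in the $(n-2)$-skeleton. Outside $B_f=f(\Sing(f))$ the map is an ordinary covering. If $Q$ is connected, this covering has $\deg(f)$ sheets and a \emph{monodromy group}, which permutes a fiber. The group is unchanged if we remove from $Q$ a further polyhedron of codimension at least $2$, or a ball in $\Int Q\setminus B_f$. Since $f$ is open, it is a homeomorphism if $\deg(f)=1$.

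An interior point of $V$ is \emph{simple} if near it $f$ is equivalent to the orbit map of the half-turn
\[
(x_1,x_2,x_3,\dots,x_n)\mapsto(-x_1,-x_2,x_3,\dots,x_n).
\]
We say that $f$ is \emph{full} if it has a simple point and its monodromy group is the whole symmetric group. The usual stabilization produces full covers.

\begin{lemma}\label{lem:stab}
Let $f\colon V\to Q$ be a branched cover between connected $n$-manifolds, $n\ge2$. There is a full branched cover $V\#Q\to Q$ of degree $\deg(f)+1$ which equals $f$ on $\partial V$ and the identity on $\partial Q$.
\end{lemma}

\begin{proof}
Take a ball $E\subset\Int Q\setminus B_f$ and a lift $E'\subset V$. In the map $f\sqcup\id\colon V\sqcup Q\to Q$, replace the trivial double cover $E'\sqcup E\to E$ by the double cover $\bS^{n-1}\times[0,1]\to E$ branched along an unknotted $(n-2)$-sphere. The source becomes $V\#Q$. Loops outside $E$ permute the old sheets transitively and fix the new one. A meridian of the $(n-2)$-sphere transposes the new sheet with an old one. These permutations generate the symmetric group.
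\end{proof}

\subsection{Hairpins}
A \emph{hairpin} of $f\colon V\to Q$ is an arc in $V$ with the following properties. It meets $\partial V$ exactly in its ends. It meets $\Sing(f)$ in exactly one point, which is simple. The two halves into which this point cuts it are mapped homeomorphically onto the same arc of $Q$.

\begin{lemma}\label{lem:hairpin}
Let $f\colon V\to Q$ be full, $n\ge3$, and let $Z\subset V$ be a compact polyhedron of codimension at least $2$ which misses some simple point. Any two distinct points $x,x'\in\partial V$ with $f(x)=f(x')\notin B_f\cup f(Z)$ are the ends of a hairpin disjoint from $Z$.
\end{lemma}

\begin{proof}
Let $c\notin Z$ be simple and put $Z'=B_f\cup f(Z)$. A short arc which starts at $f(c)$ and otherwise misses $Z'$ has two lifts starting at $c$. The monodromy group is doubly transitive. So we can continue the arc through $\Int Q\setminus Z'$ to $f(x)$ in such a way that these lifts end at $x$ and $x'$. By general position we may take the arc to be embedded. The two lifts then form the hairpin.
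\end{proof}

The following notation is in force until the end of section \ref{sec:final}.

\begin{quote}
{\bf (*) Notation:} The integers $n,r,k$ are as in Theorem \ref{thm:main}. We put $X=\bS^r\times\bS^{n-r}$ and let $X_0$ be $X$ punctured once. From section \ref{sec:extension} on, $Q$ is $\bS^n$ punctured $k$ times. Thus $\#^kX$ is obtained by gluing a copy of $X_0$ to each component of $\partial Q$.
\end{quote}

\section{The key observation}\label{sec:key}

Surgery on a circle made of two hairpins can be carried out without changing the target of the branched cover. For $n=3$ this is Montesinos's trick \cite{Montesinos}. We use it to cancel $1$-handles.

\begin{proposition}\label{prop:key}
Let $f\colon M\to N$ be a branched cover between closed $n$-manifolds, $n\ge3$, obtained by gluing two branched covers $M_\pm\to N_\pm$ along their boundaries. Let $S_1,\dots,S_l$ be components of $\partial M_+=\partial M_-$ homeomorphic to $\bS^{n-1}$, and let $\gamma_1,\dots,\gamma_l\subset M$ be disjoint circles. Suppose that
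\begin{enumerate}
\item each $\gamma_i$ is the union of a hairpin in $M_+$ and a hairpin in $M_-$, and
\item $\gamma_i$ meets $S_1\cup\dots\cup S_l$ in a single point, which lies in $S_i$.
\end{enumerate}
Then the manifold obtained by cutting $M$ along all the $S_i$ and capping off with balls is a branched cover of $N$.
\end{proposition}

\begin{proof}
We start with a model. Let $D^a=[-1,1]^a$ and write
\[
\bS^n=\partial(D^2\times D^{n-1})=U_0\cup U_1,\qquad U_0=\partial D^2\times D^{n-1},\quad U_1=D^2\times\partial D^{n-1}.
\]
The half-turn $\iota(s,t;u_1,u_2,\dots)=(s,-t;-u_1,u_2,\dots)$ preserves $U_0$ and $U_1$, and $\bS^n/\iota$ is a sphere. Each half $U_0\cap\{\pm s\ge0\}$ is a cube on which $\iota$ acts as a half-turn. So $U_0/\iota$ consists of two $n$-balls, each containing an unknotted branch disc, glued along an $(n-1)$-ball which misses these discs. In particular $U_0/\iota$ is a ball, and therefore so is its complement $U_1/\iota$. Choose a homeomorphism $U_1/\iota\to U_0/\iota$ which is the identity on the common boundary. After reversing the orientation of $U_1$, we obtain a branched cover
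\begin{equation}\label{eq:model}
U_1\to U_0/\iota\quad\text{which agrees with the orbit map on }\partial U_1=\partial U_0.
\end{equation}

Now fix $\gamma=\gamma_i$ and $S=S_i$. The image $f(\gamma)$ is an arc which crosses $\partial N_+$ once. Let $F$ be a thin regular neighborhood of it, and let $U$ be the component of $f^{-1}(F)$ containing $\gamma$. Each of $F\cap N_\pm$ is a ball, over which $U$ is the double cover branched along an unknotted disc. The two balls meet in an $(n-1)$-ball missing the discs.

This description determines $U\to F$. Indeed, an unknotted $(n-2)$-disc does not separate the boundary of an $n$-ball, and it is preserved by a reflection. So by the disc theorem there is only one way to glue the two ball pairs. We may therefore identify $U\to F$ with $U_0\to U_0/\iota$, in such a way that $U\cap S=\{(0,1)\}\times D^{n-1}$.

Replace $U$ by $U_1$, and $f|U$ by the map \eqref{eq:model}. Doing this for every $i$ gives a branched cover $M'\to N$. It remains to identify $M'$.

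Choose a thin bicollar of $S$ which meets $U$ in $J\times D^{n-1}$, where $J\subset\partial D^2$ is an arc around $(0,1)$. Let $R$ be the union of $U$ and the bicollar; the sets $R$ for different $i$ are disjoint. Since $S\setminus\Int(U\cap S)$ is a ball, $R$ is obtained from $U$ by attaching a second copy of $J\times D^{n-1}$ along $J\times\partial D^{n-1}$. In $M'$, the set $R$ has thus been replaced by
\[
U_1\cup(J\times D^{n-1})=\bS^n\setminus\Int\bigl(\overline{\partial D^2\setminus J}\times D^{n-1}\bigr),
\]
which is a ball. Cutting along $S$ and capping off turns $R$ into two balls joined by a $1$-handle, which is also a ball. The two operations therefore give homeomorphic manifolds.
\end{proof}

\section{Extending}\label{sec:extension}

Extension theorems for branched covers onto punctured spheres go back to Berstein and Edmonds \cite{BE}; see also \cite{HR,PW}. We need only a weak one, in which the source may be punctured. It follows from Alexander's argument \cite{Alexander}.

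\begin{proposition}\label{prop:extension}
Let $W$ be a connected $n$-manifold and $\phi\colon\partial W\to\partial Q$ a branched cover. For every sufficiently large $m$ there are a manifold $W'$, obtained by puncturing $W$, and a full branched cover $h\colon W'\to Q$ of degree $m$ which extends $\phi$ and maps each new sphere homeomorphically onto a component of $\partial Q$.
\end{proposition}

\begin{proof}
We may assume that $Q=\bS^n\setminus\bigcup_j\Int A_j$, where the $A_j$ are simplices in $\R^n\subset\bS^n$. Triangulate $W$ so that $\phi$ is affine on the simplices of $\partial W$, and so that each simplex of $W$ meets $\partial W$ in a single, possibly empty, face. Send the interior vertices to generic points of $\R^n$ and extend affinely. Every $n$-simplex $\sigma$ is then embedded. Whenever the orientation of $\sigma$ is reversed, keep the map on $\partial\sigma$ and map $\sigma$ homeomorphically onto the complementary ball in $\bS^n$ instead. The resulting map $W\to\bS^n$ extends $\phi$ and embeds every $n$-simplex preserving orientation.

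Choose $n$-simplices $A_j'\subset\Int A_j$ which miss the image of the $(n-1)$-skeleton. The preimage of $A_j'$ consists of disjoint balls in $\Int W$, each mapped homeomorphically. Remove their interiors. Next attach an outer collar $\partial W\times[0,1]$ to $\partial W$, and map it by $\phi\times\id$ onto
\[
\textstyle\bigcup_j(A_j\setminus\Int A_j')\cong\partial Q\times[0,1].
\]
This gives a branched cover onto $\bS^n\setminus\bigcup_j\Int A_j'$. Absorbing the outer collars into $W$ and $Q$, we get a branched cover from a punctured $W$ onto $Q$ with the required boundary values.

Finally, a connected sum with $Q$ just adds $k$ punctures. So Lemma \ref{lem:stab}, applied repeatedly, makes the cover full and gives it any larger degree.
\end{proof}

\section{The pieces $P_j\subset\bT^n$}\label{sec:pieces}

We now place $k$ disjoint branched covers of $X_0$ in $\bT^n=\R^n/\Z^n$. The use of an intersecting family of sets of coordinates is borrowed from Berdnikov and Manin \cite{BM}, who apply it to Lipschitz maps onto connected sums of products of spheres.

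For $a\ge2$, consider the group which changes the signs of an even number of coordinates of $\bT^a$. The quotient is the double of the cube $[0,\frac12]^a$, so the orbit map is a branched cover $c_a\colon\bT^a\to\bS^a$ of degree $2^{a-1}$. Fix $0<\varepsilon<\frac1{2k}$. The cube $[-\varepsilon,\varepsilon]^a\subset\bT^a$ is the preimage of a ball $\Delta_a\subset\bS^a$. We realize $X_0$ as
\[
X_0=(\Delta_r\times\bS^{n-r})\cup(\bS^r\times\Delta_{n-r}).
\]
The closure $E$ of its complement in $X$ is a product of two balls, hence a ball.

Choose distinct $r$-element sets $I_1,\dots,I_k\subset\{1,\dots,n\}$, all containing $1$. Define $q_j\colon\bT^n\to X$ by
\[
q_j(x)=\Bigl(c_r\bigl((x_i-\tfrac jk)_{i\in I_j}\bigr),\ c_{n-r}\bigl((x_i-\tfrac jk)_{i\notin I_j}\bigr)\Bigr),
\]
ordering the coordinates so that $q_j$ preserves orientation. This is a branched cover of degree $d=2^{n-2}$. Put $P_j=q_j^{-1}(X_0)$.

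\begin{lemma}\label{lem:disjoint}
The $P_j$ are pairwise disjoint $n$-manifolds, and $W=\bT^n\setminus\bigcup_j\Int P_j$ is connected.
\end{lemma}

\begin{proof}
A point lies in $P_j$ exactly when all its coordinates indexed by $I_j$, or all those indexed by the complement $I_j^c$, are within $\varepsilon$ of $j/k$. Let $i\ne j$. The sets $I_i$ and $I_j$ intersect, neither contains the other, and $|I_i\cup I_j|\le2r-1<n$. So each of $I_i,I_i^c$ meets each of $I_j,I_j^c$. A point of $P_i\cap P_j$ would thus have a coordinate within $\varepsilon$ of both $i/k$ and $j/k$, which is impossible. Finally, $P_j$ is a regular neighborhood of the union of two subtori of codimension at least $2$. Hence $W$ is connected.
\end{proof}

To raise the degree of $q_j\colon P_j\to X_0$ without changing the map on $\partial P_j$, we will compose it with the following map.

\begin{lemma}\label{lem:self}
For every $j$ and every $\ell\ge2$ there are a manifold $X_j'$, obtained by puncturing $X_0$, and a full branched cover $\omega_j\colon X_j'\to X_0$ of degree $\ell$ such that
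\begin{enumerate}
\item $\omega_j$ is the identity on $\partial X_0$ and maps each of the $\ell-1$ new spheres homeomorphically onto $\partial X_0$, and
\item the removed balls, and some simple point of $\omega_j$, lie outside $B_{q_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:stab} repeatedly to the identity of $\bS^r$, we get a full cover $\bS^r\to\bS^r$ of degree $\ell$. Its product with the identity of $\bS^{n-r}$ is a full cover $\omega\colon X\to X$. Take a ball $E'$ outside $B_\omega$, with lifts $E_1,\dots,E_\ell$. Take also a ball $E_0$, disjoint from these lifts, around a simple point. By the disc theorem, we can compose $\omega$ on both sides with homeomorphisms to arrange that $E'=E_1=E$, that $\omega|E=\id$, and that $E_0,E_2,\dots,E_\ell$ miss $B_{q_j}$. Let $\omega_j$ be the restriction of $\omega$ to $X_j'=\omega^{-1}(X_0)$.
\end{proof}

\section{The final step of the proof of Theorem \ref{thm:main}}\label{sec:final}

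\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N=\#^kX$ as the union of $N_-=Q$ and $N_+$, the disjoint union of $k$ copies of $X_0$. Regard $q_j|P_j$ and $\omega_j$ as maps to the $j$-th copy. The restrictions $q_j|\partial P_j$ define a branched cover $\phi\colon\partial W\to\partial Q$, of degree $d$ over each component.

For large $\ell$, Proposition \ref{prop:extension} extends $\phi$ to a full cover $h\colon W'\to Q$ of degree $d\ell$. Counting sheets, we see that $W'$ has $d(\ell-1)$ new spheres over each component of $\partial Q$.

With the same $\ell$, take $\omega_j$ from Lemma \ref{lem:self}. The manifold $P_j'=q_j^{-1}(X_j')$ is $P_j$ punctured $d(\ell-1)$ times. The branched cover $\omega_j\circ q_j\colon P_j'\to X_0$ equals $\phi$ on $\partial P_j$ and is a homeomorphism on each new sphere.

Glue $M_-=W'$ to $M_+=\bigsqcup_jP_j'$ as follows. Along the $\partial P_j$ use the identity. Pair the new spheres of $P_j'$ with those of $W'$ over the $j$-th component of $\partial Q$, and glue them by the homeomorphisms which commute with the maps to $N$. We obtain a branched cover $f\colon M\to N$. Cutting $M$ along the new spheres and capping off gives back
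\[
W\cup P_1\cup\dots\cup P_k=\bT^n.
\]
By Proposition \ref{prop:key}, it suffices to find a suitable circle for each new sphere.

We choose the circles one at a time. Let $\Gamma$ be the union of those already chosen, and let $S\subset\partial P_j'$ be the next new sphere. Pick a generic point $x'\in S$ and put $y=f(x')\in\partial X_0$. Then $q_j(x')$ and $y$ are distinct points of $\omega_j^{-1}(y)$. By Lemma \ref{lem:hairpin} they are the ends of a hairpin of $\omega_j$ which misses $B_{q_j}$ and $q_j(\Gamma\cap P_j')$. The lemma applies because the simple points outside $B_{q_j}$ form a set of dimension $n-2\ge2$, while $\dim\Gamma\le1$.

Lift this hairpin through $q_j$, starting at $x'$. The lift is a hairpin in $P_j'$ which misses $\Gamma$ and ends at a point $x\in\partial P_j$ with $f(x)=y$. Applying Lemma \ref{lem:hairpin} to $h$, we get a hairpin in $W'$ which has the same ends and also misses $\Gamma$. The union of the two hairpins is a circle which meets the new spheres only at $x'$, as required. This proves the first assertion.

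For the second, let $n=2r$ and $k=\binom{2r-1}{r-1}$. Then $b_r(N)=2k=\binom nr$. Since $N$ is simply connected, no map $\bT^n\to N$ is a covering map.
\end{proof}

\section{Theorem \ref{thm:positive}}\label{sec:positive}

We turn to what remains true of (PS). A branched cover is \emph{regular} if it is the orbit map of a finite group of homeomorphisms. In the regular case, the three ideas used below (the sign $\pm1$, averaging, and Smith theory) are those of \cite{PS}, although we use none of the results of that paper.

\begin{named}{Theorem \ref{thm:positive}}
Let $1\le r<n$, and let $f\colon\bT^n\to N$ be a branched cover onto a closed, connected, oriented manifold with $b_r(N)=\binom nr$. If $\gcd(n,r)=1$, or if $f$ is regular, then $f$ is a covering map.
\end{named}

\begin{proof}
Since $\deg(f)\ne0$, the map $f^*$ embeds $H^*(N;\R)$ into $H^*(\bT^n;\R)=\bigwedge^*\R^n$. Let $\mathcal D\subset\{0,\dots,n\}$ be the set of degrees in which $f^*$ is onto. It contains $r$ and $n$.

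\emph{Suppose that $\gcd(n,r)=1$.} By Poincar\'e duality, $\mathcal D$ is invariant under $s\mapsto n-s$. Taking products shows that $s+t\in\mathcal D$ whenever $s,t\in\mathcal D$ and $s+t\le n$. So if $t\le s$ both lie in $\mathcal D$, then so does $s-t=n-((n-s)+t)$. Euclid's algorithm gives $1\in\mathcal D$. Hence $f$ is injective on $H_1(\bT^n;\R)$, and therefore on $\pi_1(\bT^n)$.

Lift $f$ to $f'\colon\bT^n\to N'$, where $N'\to N$ is the covering corresponding to $f_*\pi_1(\bT^n)$. The map $f'$ is open, hence onto, so $N'$ is closed. As $f'$ is an isomorphism on $\pi_1$ and $\bT^n$ is aspherical, $f'$ has a left homotopy inverse. Thus $\deg(f')=1$, so $f'$ is a homeomorphism and $f$ is a covering map.

\emph{Suppose that $f$ is the orbit map of a finite group $G$.} By the first case we may assume $n\ge3$. The group $G$ preserves orientation and acts freely outside $\Sing(f)$. Since $r\in\mathcal D$, each $g\in G$ acts trivially on $\bigwedge^rH^1(\bT^n;\R)$. So it preserves every $r$-plane in $H^1(\bT^n;\R)$ and, as $r<n$, every line. It therefore acts on $H^1(\bT^n;\R)$ as a scalar, which must be $\pm1$.

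\begin{claim}
If $g\in G$ has a fixed point and acts as $+1$, then $g=\id$.
\end{claim}

Let $m$ be the order of $g$. A lift $\tilde g\colon\R^n\to\R^n$ with a fixed point also has order $m$, and it commutes with $\Z^n$. So $\frac1m\sum_{i=1}^m\tilde g^i$ descends to a map $\Psi\colon\bT^n\to\bT^n$ which is homotopic to the identity and satisfies $\Psi\circ g=\Psi$. The group $\langle g\rangle$ permutes a generic fiber of $\Psi$ freely and preserves the local degrees. Hence $m$ divides $\deg(\Psi)=1$, and the claim follows.

Now assume that $\Sing(f)\ne\emptyset$. Triangulate so that $f$ is simplicial, and let $\tau$ be a simplex of largest dimension in $\Sing(f)$. Then $f$ restricts to a non-trivial covering between the links of $\tau$ and $f(\tau)$. These links are spheres, so they must be circles. Thus $\dim\tau=n-2$, and some $g\ne\id$ fixes $\tau$ pointwise. By the claim, $g$ acts as $-1$ and $g^2=\id$.

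Let $\tilde g$ be the lift of $g$ which fixes a lift of $\tau$. It is an involution of $\R^n$, and $\tilde g(x)+x$ is periodic, hence bounded. So $\Fix(\tilde g)$ is a finite complex of dimension $n-2$. Each of its $(n-3)$-simplices lies in exactly two of its $(n-2)$-simplices, because a non-trivial orientation preserving involution of the link $\bS^2$ has exactly two fixed points. The sum of the $(n-2)$-simplices is therefore a non-zero element of $H_{n-2}(\Fix(\tilde g);\Z_2)$. But by Smith's theorem \cite[Theorem III.5.2]{Bredon}, the fixed set of a simplicial involution of a finite-dimensional $\Z_2$-acyclic complex is $\Z_2$-acyclic. Since $n-2\ge1$, this is a contradiction.
\end{proof}

\begin{remark}
The faulty step in \cite{PS} is in the proof of Proposition 3.1(2). There $f$ is written as $Y/H\to Y/G$ for a polyhedron $Y$, and one considers $L=H^1(Y;\R)^H$. It is shown that each $g\in G$ fixes the \emph{cup} products of $r$ elements of $L$. The linear algebra which follows needs $g$ to fix their \emph{wedge} products in $\bigwedge^rH^1(Y;\R)$. The cup product is injective on $\bigwedge^rL$, but it need not be injective on $\bigwedge^rH^1(Y;\R)$, and $L$ is not yet known to be $g$-invariant.

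To see that the inference fails, let $a_i$ and $a_i'$ be the standard degree one classes of the two summands of $\bT^4\#\bT^4$, so that $a_ia_j'=0$. The span $L$ of the classes $a_i+a_i'$ generates a copy of $H^*(\bT^4;\R)$. The ring automorphism $a_i\mapsto a_i$, $a_i'\mapsto-a_i'$ fixes every product of two elements of $L$, but it does not preserve $L$. For a regular cover one can take $Y=\bT^n$, and the difficulty disappears.
\end{remark}

\end{document}
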